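\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PreOrd}{\mathsf{PreOrd}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\kp}{\operatorname{kp}}
\newcommand{\two}{\mathbf 2}
\newcommand{\three}{\mathbf 3}

\begin{document}

\title[Exact functors and rigidity of the stable category]{The stable category of preorders in a pretopos: exact functors and rigidity}
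\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the exact functors between the stable categories $\Stab(\CC)$ and $\Stab(\DD)$ of internal preorders in two pretoposes. Up to reversing the order on a complemented part, they are induced by the pretopos morphisms from $\CC$ to a slice of $\DD$ that preserve transitive closures. It follows that the bare category $\Stab(\CC)$ determines the pretopos $\CC$, although every object of $\CC$ becomes zero in it, and we describe all the equivalences between stable categories. We also show that $\Stab(\CC)$ has cokernels exactly when $\CC$ is a $\tau$-pretopos. In that case we classify the functors to abelian categories that preserve finite coproducts and short exact sequences.
\end{abstract}

\maketitle

\section*{Introduction}

This article is about the information that survives when one passes from the category $\PreOrd(\CC)$ of internal preorders in a pretopos $\CC$ to its \emph{stable category} $\Stab(\CC)$, and about what the kernels and the short exact sequences of $\Stab(\CC)$ express.

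Equivalence relations and partial orders form a pretorsion theory in $\PreOrd(\CC)$ \cite{FF, FFG, FFG2}. Its trivial objects are the discrete preorders, and these form a copy $\ZZ$ of $\CC$. The stable category was introduced for preordered sets by Facchini and Finocchiaro \cite{FF}, and for general $\CC$ by Borceux, Campanini and Gran \cite{BCG1}. It is a pointed category with a functor $\Sigma\colon\PreOrd(\CC)\to\Stab(\CC)$ that sends the whole of $\ZZ$ to zero. The main theorem of \cite{BCG2} says that $\Sigma$ is the universal way of turning the pretorsion theory into a torsion theory while preserving finite coproducts. The last theorem of that paper refines this, when transitive closures exist in $\CC$, to functors that also preserve kernels and cokernels. Universal constructions of the same kind have since been given in lextensive categories \cite{BCG3}, for other systems of subobjects \cite{BC}, and in additive categories \cite{CF}.

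These results show that certain functors factor through the stable category. They do not say what these functors are, nor how much is lost in the factorization. One might expect a large loss: the pretopos itself has been collapsed to the zero object, and for module categories a stable equivalence is much weaker than a Morita equivalence. We shall see that the only thing lost is the direction of the order.

Call a functor $\Stab(\CC)\to\Stab(\DD)$ \emph{exact} if it preserves finite coproducts, kernels, and the short exact sequences coming from $\PreOrd(\CC)$. Examples arise as follows. Take an object $Y$ of $\DD$, a decomposition $\theta\colon Y=Y^++Y^-$, and a morphism of pretoposes $F\colon\CC\to\DD/Y$ preserving the transitive closures that exist in $\CC$. We call $(F,\theta)$ an \emph{oriented $\tau$-morphism}. Applying $F$ to a preorder, and then reversing the order over $Y^-$, gives a functor $F^\theta$ that descends to an exact functor $\Stab(F,\theta)$:
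$$
\xymatrix@C=55pt{\PreOrd(\CC)\ar[r]^{F^\theta}\ar[d]_\Sigma & \PreOrd(\DD)\ar[d]^\Sigma\\
\Stab(\CC)\ar[r]_{\Stab(F,\theta)} & \Stab(\DD).}
$$
Our main result is that there are no other examples.\\

\textbf{Theorem~\ref{main}:} For any pretoposes $\CC$ and $\DD$, the assignment $(F,\theta)\mapsto\Stab(F,\theta)$ is an equivalence between the groupoid of oriented $\tau$-morphisms from $\CC$ to $\DD$ and the groupoid of exact functors $\Stab(\CC)\to\Stab(\DD)$.\\

Thus exactness in the stable category encodes the finite limits, the images and the transitive closures of $\CC$. No compatibility with the torsion theories is assumed: it comes out as a consequence. For Grothendieck toposes one recovers the geometric morphisms in this way (Corollary \ref{toposes}). Since equivalences are exact, we also obtain a reconstruction theorem.\\

\textbf{Theorem~\ref{rigidity}:} The categories $\Stab(\CC)$ and $\Stab(\DD)$ are equivalent if and only if the pretoposes $\CC$ and $\DD$ are. Every equivalence $\Stab(\CC)\to\Stab(\DD)$ is induced by an equivalence $\CC\to\DD$, followed by the reversal of the order over a unique complemented subobject of $1$.\\

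In the last section we show that the existence of transitive closures, assumed in \cite{BCG1,BCG2} to construct cokernels, is also necessary for this purpose. Under that assumption we classify the functors from $\Stab(\CC)$ to an abelian category that preserve finite coproducts and short exact sequences (Theorem \ref{abelian}). These functors forget the order completely, so the torsion theory of $\Stab(\CC)$ cannot be made abelian without giving up its exact sequences.

The two statements above are modelled on the theorem of Eilenberg and Watts \cite{Eil,Watts} and on Gabriel's reconstruction theorem \cite{Gab}. The idea of reading a structure off the chains $\two$ and $\three$ goes back to the determination of the automorphisms of the categories of posets and of small categories \cite{Freyd}. The difficulty here is that an object of $\Stab(\CC)$ has no well-defined object of points. We first show that an exact functor sends $X\times\two$ to a disjoint family of edges, indexed by an object $FX$. These edges then play the role of the missing points.

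\section{Preliminaries}

We fix the notation and recall the facts from \cite{BCG1,BCG2} that will be used.

\subsection*{Pretoposes}
A \emph{pretopos} is an exact and extensive category \cite{Elep}, and a \emph{morphism of pretoposes} is a functor preserving finite limits, finite coproducts and regular epimorphisms. The letters $\CC$ and $\DD$ always denote pretoposes. We reason with elements, always within coherent logic, so that the arguments are valid in any pretopos \cite[D1]{Elep}. The words \emph{injective} and \emph{surjective} refer to monomorphisms and regular epimorphisms. We write $x\notin U$ only when $U$ has a complement $U^c$, and $x\ne y$ means that $x=y$ is contradictory. The kernel pair of $f$ is $\kp(f)$, and $\Delta$ is the equality relation.

If $R$ is a relation on an object $A$, we denote by $R^*$ the least preorder on $A$ containing $R$, when it exists. An equality $\rho=R^*$ includes the assertion that it exists. A \emph{$\tau$-pretopos} \cite[Definition 3.7]{BCG2} is a pretopos in which every relation $R$ has a transitive closure $R^+$. This amounts to the existence of all the $R^*$, since $R^*=\Delta\cup R^+$ and $R^+=R\circ R^*$.

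\subsection*{Internal preorders}
An internal preorder $P$ has an object of points $|P|$ and a relation $\le_P$. We write $x\approx_P y$, and say that $x$ and $y$ are \emph{comparable}, when $x\le_Py$ or $y\le_Px$. An object $X$ is identified with the discrete preorder on it, and $X^\nabla$ is the indiscrete one. We put $\two=\{0<1\}$ and $\three=\{0<1<2\}$. For a subobject $S$ of $|P|$, the induced preorder is $P|_S$.

A \emph{summand} of $P$ is a complemented subobject $U$ of $|P|$ such that $P=P|_U+P|_{U^c}$. Summands form a Boolean algebra and are stable under inverse images along monotone maps.

A monotone map $f\colon P\to Q$ is \emph{trivial} if it factors through a discrete preorder, that is, if $x\le y$ implies $fx=fy$. The notions of $\ZZ$-kernel, $\ZZ$-cokernel and short $\ZZ$-exact sequence are the usual ones, with trivial maps in place of zero morphisms \cite{FFG}. The $\ZZ$-kernel of $f$ is the identity on points $K(f)\to P$, where
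$$K(f)=\bigl(|P|,\ {\le_P}\cap\kp(f)\bigr).$$

Let $\theta\colon Y=Y^++Y^-$ be a decomposition of an object. A preorder $P$ with a monotone map to $Y$ splits as $P^++P^-$, and we set $P^\theta=P^++(P^-)^{op}$. This involution commutes with coproducts, with restrictions and with the formation of $K(f)$ for maps over $Y$. It also commutes with closures of relations contained in the kernel pair of $|P|\to Y$, because any preorder containing such a relation can be intersected with that kernel pair.

\subsection*{The stable category}
Put $Q_+=Q+1$ and call the new point $*$. A partial map from $P$ to $Q$ defined on a summand is the same as a monotone map $P\to Q_+$. Such maps are composed by sending $*$ to $*$. For $f,g\colon P\to Q_+$ the congruence of \cite{BCG1,BCG2} reads as follows: $f\sim g$ if there is a summand $U$ of $P$ such that $f=g$ on $U$, and both $f$ and $g$ are trivial on $U^c$. The category $\Stab(\CC)$ has the preorders as objects and the classes of such maps as morphisms. We use the same letter for a map and for its class, and we often omit the functor $\Sigma\colon\PreOrd(\CC)\to\Stab(\CC)$. We need the following facts.

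\begin{itemize}
\item[(S1)] $\Stab(\CC)$ is pointed, and a map represents zero if and only if it is trivial. In particular the zero objects are the discrete preorders \cite[Lemma 1.5]{BCG2}.
\item[(S2)] $\Sigma$ preserves finite coproducts. Equivalence relations and partial orders form a torsion theory in $\Stab(\CC)$, whose canonical short exact sequences are the images of those of the pretorsion theory \cite[Proposition 2.2]{BCG2}.
\item[(S3)] The kernel of $f\colon P\to Q_+$ is $K(f)\to P$ \cite[Proposition 3.6]{BCG2}.
\item[(S4)] Let $\Phi$ be a functor from $\PreOrd(\CC)$ to a pointed category that preserves finite coproducts and sends discrete preorders to zero. Then $\Phi$ factors uniquely through $\Sigma$. Moreover, any natural transformation between the restrictions to $\PreOrd(\CC)$ of two functors on $\Stab(\CC)$ is natural on $\Stab(\CC)$.
\end{itemize}

Property (S4) is a variant of \cite[Theorem 2.3]{BCG2}. The class of $f\colon P\to Q_+$ is $\Sigma(\iota)^{-1}\Sigma(f)$, where $\iota\colon Q\to Q_+$ is the coprojection. This gives the uniqueness and the last assertion. For the existence one sends this class to $\Phi(\iota)^{-1}\Phi(f)$. If $f\sim g$, then $\Phi(f)$ and $\Phi(g)$ agree on $\Phi(U)$ and vanish on $\Phi(U^c)$, so this is well defined, and it is functorial by the naturality of $\iota$.

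\section{Kernels and cokernels in $\Stab(\CC)$}

A preorder cannot in general be replaced by one without discrete summands, since it need not have a largest one. We therefore work up to discrete summands.

\begin{definition}
A summand is \emph{null} if it is discrete, and \emph{conull} if its complement is null. A property holds \emph{almost everywhere} on $P$ if it holds on a conull summand. The preorder $P$ is \emph{reduced} if $0$ is its only null summand. A map $f\colon P\to Q_+$ is \emph{essential} if every summand of $P$ on which $f$ is trivial is null.
\end{definition}

A finite union of null summands is null, and $\{*\}$ is a null summand of $Q_+$.

\begin{lemma}\label{null}
Let $f\colon P\to Q_+$ be a monotone map.
\begin{enumerate}
\item If $f$ has zero kernel in $\Stab(\CC)$, then it is essential.
\item Suppose that $f$ is essential. Then the inverse image of any null summand of $Q_+$ is null, and any $g\sim f$ is essential and equal to $f$ almost everywhere. If moreover $P$ is reduced, then $f$ takes its values in $Q$ and is the only representative of its class.
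\item $f$ is invertible in $\Stab(\CC)$ if and only if it maps some conull summand of $P$ isomorphically onto a conull summand of $Q$. In particular, an isomorphism of $\Stab(\CC)$ between reduced objects is an isomorphism of preorders, and so is a bijective monotone map inverted by $\Sigma$.
\item If $f$ is a kernel of $g\colon Q\to T_+$, then $f$ maps some conull summand of $P$ isomorphically onto a conull summand of $K(g)$.
\end{enumerate}
In (3) and (4) the conull summand of $P$ can be replaced by any smaller one.
\end{lemma}

\begin{proof}
(1) On a summand where $f$ is trivial, the orders of $P$ and of $K(f)$ coincide, and $K(f)$ is discrete.

(2) The map $f$ is trivial on the inverse image of a null summand. If a summand $U$ witnesses $f\sim g$, then $f$ is trivial on $U^c$, so $U^c$ is null. The assertions follow.

(3) The inclusion of a conull summand is invertible in $\Stab(\CC)$, its inverse being the partial identity. Conversely, let $g$ be inverse to $f$. By (1), the maps $f$, $g$ and the identities are essential. By (2) there are conull summands $U$ of $P$ and $V$ of $Q$ such that $gf=1$ on $U$ and $fg=1$ on $V$. The summands $U\cap f^{-1}V$ and $V\cap g^{-1}U$ are conull, and $f$ and $g$ restrict to inverse isomorphisms between them.

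(4) The map $f$ is monotone as a map to $K(g)_+$, and as such it is invertible in $\Stab(\CC)$ by (S3). Now apply (3).
\end{proof}

\begin{lemma}\label{coker}
Let $q\colon P\to Q_+$ be a cokernel of its kernel in $\Stab(\CC)$.
\begin{enumerate}
\item Let $R$ be an equivalence relation with ${\le_{K(q)}}\subseteq R\subseteq\kp(q)$. Then there is a summand $W$ of $P$ such that $q$ is trivial on $W$, and $R=\kp(q)$ on $W^c$.
\item If $q$ takes its values in $Q$, then ${\le_Q}=(q(\le_P))^*$, and the image of $q$ contains a conull summand of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projection $p\colon P\to(|P|/R)^\nabla$ is trivial on $K(q)$, so $p\sim hq$ for some $h$. Hence there is a summand $W$ such that $p$ is trivial on $W$ and $p=hq$ on $W^c$. The first condition makes $q$ trivial on $W$, since $R\subseteq\kp(q)$. The second one gives $\kp(q)\subseteq R$ on $W^c$.

(2) Let $\sigma$ be a preorder containing $q(\le_P)$. Put $Q'=(|Q|,\sigma\cap{\le_Q})$ and let $\iota\colon Q'\to Q$ be the identity on points. The map $q\colon P\to Q'$ is trivial on $K(q)$, so it equals $hq$ in $\Stab(\CC)$ for some morphism $h\colon Q\to Q'$. As $q$ is an epimorphism, $\iota h\sim1$. Therefore $h$ is the identity on points on a conull summand of $Q$, where it shows that ${\le_Q}\subseteq\sigma$. This inclusion also holds on the complement, which is discrete.

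Next let $I$ be the image of $q$, and let $T$ be the quotient of $|Q|+|Q|$ that identifies the two copies of $I$. The two maps $a,b\colon Q\to T^\nabla$ are injective and their equalizer is $I$. From $aq=bq$ we get $a\sim b$, so $a=b$ almost everywhere by Lemma \ref{null}.
\end{proof}

\begin{lemma}\label{essential}
In $\Stab(\CC)$, let $t$ be a cokernel of a morphism $k$ with codomain $N$, and let $\delta$ be a section of $t$. If $s\colon N\to L$ is such that $sk$ and $s\delta$ have zero kernels, then $s$ is essential.
\end{lemma}

\begin{proof}
Suppose that $s$ is trivial on a summand $W$, and let $e\colon N\to N$ be the partial identity defined on $W$. For $u=k$ and for $u=\delta$, the map $su$ is trivial on $u^{-1}W$. So this summand is null, and $eu=0$. It follows that $e=e't$ for some $e'$, and that $e'=e't\delta=e\delta=0$. Thus $e$ is trivial, which means that $W$ is discrete.
\end{proof}

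\begin{definition}
A monotone map $q\colon P\to Q$ is a \emph{contraction} if it is surjective on points, $\kp(q)=(\approx_{K(q)})^*$ and ${\le_Q}=(q(\le_P))^*$.
\end{definition}

For $\tau$-pretoposes the last assertion of the next proposition is \cite[Theorem 7.14]{BCG1}. We need it in every pretopos.

\begin{Prop}\label{contraction}
The sequence $K(q)\to P\xrightarrow{\,q\,}Q$ is short $\ZZ$-exact if and only if $q$ is a contraction. In that case its image in $\Stab(\CC)$ is a short exact sequence.
\end{Prop}

\begin{proof}
Suppose that $q$ is a $\ZZ$-cokernel of $K(q)\to P$. It is an epimorphism, hence surjective, as the maps $a,b$ in the proof of Lemma \ref{coker} show. Let $\sigma$ be a preorder containing $\approx_{K(q)}$, and put $R=\sigma\cap\sigma^{op}$. Then $P\to(|P|/R)^\nabla$ factors through $q$, so $\kp(q)\subseteq\sigma$. Similarly, if $\sigma$ is a preorder containing $q(\le_P)$, then $P\to(|Q|,\sigma)$ factors through $q$, so ${\le_Q}\subseteq\sigma$.

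Conversely, let $q$ be a contraction and let $g\colon P\to T$ be trivial on $K(q)$. Then $\kp(g)$ contains $\approx_{K(q)}$, and hence $\kp(q)$. So $g=hq$ for a unique map $h$, and $h$ is monotone because the preorder $h^{-1}(\le_T)$ contains $q(\le_P)$. This proves that the sequence is $\ZZ$-exact. Taking for $T$ an object of the form $T'_+$, it also gives the existence of the factorizations in $\Stab(\CC)$.

For their uniqueness, suppose that a summand $U$ witnesses $hq\sim h'q$. The characteristic map $P\to1+1$ of $U$ is trivial, so it factors through $q$. Thus $U=q^{-1}V$ for a summand $V$ of $Q$, and $h=h'$ on $V$. The pairs $x\le_Qy$ such that $x\in V$ or $hx=hy$ form a preorder containing $q(\le_P)$. Hence $h$ is trivial on $V^c$. The same holds for $h'$, and so $h\sim h'$.
\end{proof}

\begin{examples}\label{ex}
The following maps are contractions in any pretopos.
\begin{enumerate}
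\item The two maps $X\times\three\to X\times\two$ induced by the monotone surjections $\three\to\two$.
\item The projection $P\times\two\to P$. Its $\ZZ$-kernel is $|P|\times\two$.
\item The map $f\times\two\colon P\times\two\to X\times\two$, for any contraction $f\colon P\to X$ onto a discrete preorder. Its $\ZZ$-kernel is $P+P$. This applies in particular to $P=(X',\kp(f))$, for any surjection $f\colon X'\to X$.
\item Let $R$ be a relation on $A$ with projections $r_1,r_2$. Define a partial order $B_R$ on $A+R+R+R$ as follows. If $e^0,e^1,e^2$ are the three copies of $e\in R$, the strict inequalities are
$$r_1e>e^0<e^1>e^2<r_2e.$$
No two of them are composable. Let $q_R\colon|B_R|\to A$ be the identity on $A$, and put $q_R(e^0)=r_1e$ and $q_R(e^1)=q_R(e^2)=r_2e$. Every point $x$ is joined to $q_R(x)$ by at most two inequalities on which $q_R$ is constant. Moreover $q_R(\le_{B_R})=\Delta\cup R$. So, when $R^*$ exists, $q_R\colon B_R\to(A,R^*)$ is a contraction.
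\end{enumerate}
\end{examples}

\section{Lifting an exact functor to preorders}

\begin{definition}
A functor $G\colon\Stab(\CC)\to\Stab(\DD)$ is \emph{exact} if it preserves finite coproducts and kernels, and if $G\Sigma$ sends short $\ZZ$-exact sequences to short exact sequences.
\end{definition}

By Proposition \ref{contraction}, every functor that preserves finite coproducts, kernels and cokernels is exact. Throughout this section $G$ is an exact functor. We shall lift it to a functor $\PreOrd(\CC)\to\PreOrd(\DD)$.

\begin{definition}
A preorder $M$ is a \emph{matching} if $|M|$ can be identified with $E+E$, for some object $E$, in such a way that $\approx_M$ is the kernel pair of the codiagonal $E+E\to E$. The object $E=|M|/{\approx_M}$ is the \emph{base} of $M$.
\end{definition}

Each point of a matching is comparable to a point different from itself, so matchings are reduced. For the moment we allow the two points of a pair to be related in both directions.

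\begin{Prop}\label{matching}
For every object $X$ of $\CC$, the object $G(X\times\two)$ is isomorphic in $\Stab(\DD)$ to a matching.
\end{Prop}

\begin{proof}
Put $M=G(X\times\two)$ and $N=G(X\times\three)$. Let $d_1,d_2,d\colon M\to N$ be induced by the inclusions of $\{0,1\}$, $\{1,2\}$ and $\{0,2\}$ in $\three$. Let $s_1,s_2\colon N\to M$ be induced by the surjections that collapse $\{1,2\}$ and $\{0,1\}$, respectively. In $\Stab(\DD)$ we have
\begin{equation}\label{simplicial}
s_1d_1=s_1d=1=s_2d=s_2d_2,
\end{equation}
and both $(d_1,s_2)$ and $(d_2,s_1)$ are short exact sequences. The morphisms $d_1,d_2,d$ have zero kernels, so they are essential. By Lemma \ref{essential} with $k=d_2$, $t=s_1$ and $\delta=d$, the morphism $s_2$ is essential. By symmetry so is $s_1$.

Choose representatives, and replace $M$ by a small enough conull summand. This changes $s_1,s_2\colon N\to M_+$ only on null summands, so it does not affect $K(s_1)$ and $K(s_2)$. By Lemma \ref{null} we may thus assume that:
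\begin{itemize}
\item $d_1,d_2,d$ take their values in $N$, and \eqref{simplicial} holds as an equality of maps;
\item $d_1$ is an isomorphism from $M$ onto a conull summand $B_1$ of $K(s_2)$;
\item $d_2$ is an isomorphism from $M$ onto a conull summand $B_2$ of $K(s_1)$.
\end{itemize}
The subobjects $M_i=d^{-1}B_i$ of $|M|$ are complemented. If $dm=d_im'$, then $m=m'$, as one sees by applying $s_i$. Hence
$$M_i=\{m\mid dm=d_im\}\qquad(i=1,2).$$
The maps $c_1=s_2d_1$ and $c_2=s_1d_2$ are trivial, and \eqref{simplicial} shows that $c_im=m$ for $m\in M_i$. Consequently, two points of $M_i$ that are comparable, or comparable to a common point, are equal.

We first show that $M_1$ and $M_2$ cover $M$ almost everywhere. Apply Lemma \ref{coker}(1) to $s_2$ and to the equivalence relation
$$R=\Delta\cup\bigl(\kp(s_2)\cap(B_1\times B_1)\bigr).$$
The resulting summand $W$ is null, since $s_2$ is essential. For almost all $m$, the points $dm$ and $d_2m$ lie outside $W$. They have the same image under $s_2$, so $dm=d_2m$ or $dm\in B_1$. Thus there is a conull summand $M^\circ$ contained in $M_1\cup M_2$.

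If $m\approx m'\approx m''$ in $M^\circ$, then two of these points lie in the same $M_i$ and are therefore equal. So $\approx_M$ is an equivalence relation, and the same then holds for $\approx_{K(s_1)}$ and $\approx_{K(s_2)}$. Moreover, a point of $M^\circ\cap M_1\cap M_2$ is comparable only to itself. This complemented subobject is thus a null summand, and we remove it from $M^\circ$.

Now apply Lemma \ref{coker}(1) to $s_2$ and to $R={\approx_{K(s_2)}}$, obtaining a null summand $W'$ of $N$. Since $d$, $s_2$ and $d_1$ are essential, the summands $d_1^{-1}W'$ and $d_1^{-1}s_2^{-1}(d^{-1}W'+\{*\})$ of $M$ are null. Let $m$ lie outside them. Then $n=c_1m$ is a point of $M$, and $d_1m$ and $dn$ lie outside $W'$. As $s_2dn=n=s_2d_1m$, these two points are comparable in $K(s_2)$. Since $B_1$ is a summand of $K(s_2)$, it contains $dn$. Hence $n\in M_1$ and $dn=d_1n$, and so $n\approx_Mm$. We have shown that almost every point of $M$ is comparable to a point of $M_1$. By symmetry the same holds for $M_2$.

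There is therefore a conull summand of $M$ that is the disjoint union of its intersections with $M_1$ and $M_2$, and in which every $\approx$-class has exactly one point in each of them. This summand is a matching.
\end{proof}

For each $X$ choose a matching $M_X$ and an isomorphism $M_X\cong G(X\times\two)$, and let $FX$ be the base of $M_X$. For $f\colon X\to X'$, the morphism $f\times\two$ has zero kernel, and hence so has $G(f\times\two)$. By Lemma \ref{null} the latter is represented by a unique monotone map $M_f\colon M_X\to M_{X'}$, which induces a map $Ff$ on the bases. This defines a functor
$$F\colon\CC\longrightarrow\DD.$$
It preserves finite coproducts, because $G$ does and because isomorphisms between reduced objects are isomorphisms of preorders. We put $Y=F1$.

\begin{Prop}\label{lift}
There is a functor $H\colon\PreOrd(\CC)\to\PreOrd(\DD)$ that acts as $F$ on the underlying objects and maps, together with a natural isomorphism $\varphi\colon\Sigma H\to G\Sigma$.
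\end{Prop}

\begin{proof}
Let $P$ be a preorder with $|P|=A$, and put $L=G(P)$ and $N=G(P\times\two)$. Example \ref{ex}(2) gives a short exact sequence
$$M_A\xrightarrow{\ j\ }N\xrightarrow{\ s\ }L,$$
and the two ends of $\two$ give sections $i_0,i_1$ of $s$. The morphism $(i_0,i_1)\colon L+L\to N$ is a kernel, because $P+P$ is the $\ZZ$-kernel of $P\times\two\to\two$. Choose representatives. Since $M_A$ is reduced, $j$ is an isomorphism onto a conull summand $B$ of $K(s)$. In particular $\approx_{K(s)}$ is an equivalence relation. Lemma \ref{coker}(1) gives a summand $W$ of $N$ such that $s$ is trivial on $W$, and $\kp(s)={\approx_{K(s)}}$ on $W^c$.

For $k=0,1$ the summand $i_k^{-1}W$ is null, since $si_k$ is trivial on it. By Lemma \ref{null} there is then a conull summand $L'$ of $L$ such that, for all $y\in L'$,
$$i_0y,\,i_1y\in W^c,\qquad si_0y=si_1y=y,\qquad i_0y\ne i_1y.$$
Put $N'=W^c\cap s^{-1}L'$. The map $s$ is trivial on the complement of this summand, and it restricts to a map $N'\to L'$ with sections $i_0$ and $i_1$.

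A point $x\in N'$ is comparable in $K(s)$ to the two different points $i_0sx$ and $i_1sx$, so it lies in $B$. Therefore $B^c$ is contained in $N'^c$, where the orders of $N$ and of $K(s)$ coincide. It follows that $B^c$ is a null summand of $N$. After removing it, we have represented $G(P\times\two)$ by a preorder $N_P$ with the same points as $M_A$, and $j$ by the identity on points.

Let $\pi\colon|N_P|\to FA$ be the projection onto the base of $M_A$, and let $HP$ be $FA$ equipped with the relation $\pi(\le_{N_P})$. It is the sum of $\pi(N')$ and $\pi(N'^c)$. On $\pi(N'^c)$ the relation is discrete. On $N'$ the maps $\pi$ and $s$ have the same kernel pair, and $s\colon N'\to L'$ has a monotone section, so $\pi(N')\cong L'$. Hence $HP$ is a preorder, and we obtain an isomorphism $\varphi_P\colon HP\to L$ in $\Stab(\DD)$ with $\varphi_P\pi=s$.

Now let $f\colon P\to Q$ be monotone, and let $g$ represent $G(f\times\two)\colon N_P\to N_Q$. We have $gj\sim jM_{|f|}$, and the right-hand side has zero kernel and reduced domain. So $g$ coincides with $M_{|f|}$ on points. This shows that $F|f|$ is a monotone map $Hf\colon HP\to HQ$, and that $Hf\circ\pi=\pi g$. In $\Stab(\DD)$ we get
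$$\varphi_Q\circ Hf\circ\pi=sg=Gf\circ s=Gf\circ\varphi_P\circ\pi.$$
Since $\pi=\varphi_P^{-1}s$ is an epimorphism, $\varphi$ is natural.
\end{proof}

\begin{lemma}\label{properties}
The functor $H$ has the following properties.
\begin{enumerate}
\item It preserves discrete preorders, trivial maps and finite coproducts. In particular every $HP$ has a monotone map to the discrete preorder $Y$.
\item $H(K(f))=K(Hf)$ for every monotone map $f$.
\item $H(P|_S)=(HP)|_{FS}$ for every complemented subobject $S$ of $|P|$.
\item If $q\colon P\to Q$ is a contraction, then ${\le_{HQ}}=(Fq(\le_{HP}))^*$. If moreover $HQ$ is reduced, then $Fq$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ is discrete, then $HP\cong G(P)$ is a zero object, so it is discrete. Hence $H$ preserves trivial maps. The comparison maps $HP+HQ\to H(P+Q)$ and $H(K(f))\to K(Hf)$ are bijective on points. They are inverted by $\Sigma$ because $G$ is exact, so they are isomorphisms by Lemma \ref{null}(3). This proves (1) and (2).

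For (3), let $\chi\colon P\to(1+1)^\nabla$ be the characteristic map of $S$, so that $K(\chi)=P|_S+P|_{S^c}$. Comparable points of $HP$ lie over the same point of $Y$. Therefore $K(H\chi)=(HP)|_{FS}+(HP)|_{F(S^c)}$, and we conclude by (1) and (2).

Finally, (4) follows from Lemma \ref{coker}(2) applied to $Hq$.
\end{proof}

\begin{lemma}\label{orientation}
There is a decomposition $\theta\colon Y=Y^++Y^-$ such that $H(X\times\two)=(FX\times\two)^\theta$ for every object $X$ of $\CC$.
\end{lemma}

\begin{proof}
Take $P=X\times\two$ in the proof of Proposition \ref{lift}. By Example \ref{ex}(3), the cokernel of $k=(i_0,i_1)$ is induced by the map $X\times\two\times\two\to X\times\two$ that omits the middle coordinate. The diagonal of $\two$ induces a section $\delta$ of this cokernel. The composites $sk$ and $s\delta$ are a codiagonal and an identity, so they have zero kernels. By Lemma \ref{essential}, the map $\pi\colon N_P\to HP$ is essential. Now $N_P$ is reduced, since its order contains that of a matching on the same points, and $\pi$ is surjective. Hence $HP$ is reduced. Being isomorphic to $M_X$ in $\Stab(\DD)$, it is a matching.

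The points of $H(X\times\two)$ are $FX\times\{0,1\}$. Comparable points have the same first coordinate, because the projection to the discrete preorder $HX$ is monotone. Since $H(X\times\two)$ is a matching, $FX$ is the union of
$$E^+_X=\{x\mid(x,0)\le(x,1)\}\qquad\text{and}\qquad E^-_X=\{x\mid(x,1)\le(x,0)\}.$$

To see that this union is disjoint, let $V$ be the poset $\{1>0<2\}$. For $x\in E^+_X\cap E^-_X$, the two embeddings of $\two$ in $V$ give $(x,1)\le(x,0)\le(x,2)$ in $H(X\times V)$. But $H(X\times V)$ is discrete on $FX\times\{1,2\}$, by Lemma \ref{properties}(1) and (3). This is a contradiction.

Put $Y^\pm=E^\pm_1$. The map $FX\to Y$ sends $E^\pm_X$ into $Y^\pm$, so $E^\pm_X$ is the inverse image of $Y^\pm$.
\end{proof}

\section{The classification of exact functors}

\begin{definition}
An \emph{oriented morphism} $(F,\theta)$ from $\CC$ to $\DD$ consists of a functor $F\colon\CC\to\DD$ preserving pullbacks, finite coproducts and surjections, and a decomposition $\theta\colon F1=Y^++Y^-$. It is an \emph{oriented $\tau$-morphism} if $F(R^*)=(FR)^*$ whenever $R^*$ exists in $\CC$. An isomorphism $(F,\theta)\to(F',\theta')$ is a natural isomorphism $\beta\colon F\to F'$ such that $\beta_1$ respects the decompositions.
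\end{definition}

Such a functor $F$ is the same as an object $Y=F1$ of $\DD$ together with a morphism of pretoposes $\CC\to\DD/Y$. It sends a preorder $P$ to a preorder $FP$ over $Y$, and we define $F^\theta P=(FP)^\theta$. The functor $F^\theta$ preserves finite coproducts and discrete preorders. By (S4) it induces a functor
$$\Stab(F,\theta)\colon\Stab(\CC)\longrightarrow\Stab(\DD).$$

\begin{Prop}\label{induced}
For an oriented morphism $(F,\theta)$, the functor $\Stab(F,\theta)$ preserves finite coproducts, kernels, torsion objects, torsion-free objects and the canonical short exact sequences of the torsion theory. If $(F,\theta)$ is an oriented $\tau$-morphism, then $\Stab(F,\theta)$ is exact.
\end{Prop}

\begin{proof}
The functor $F$ preserves kernel pairs, images, and binary intersections and unions of subobjects. So $F^\theta$ preserves the preorders $K(f)$, equivalence relations, partial orders, and the quotient of a preorder by ${\le}\cap{\ge}$. If $F$ also preserves closures, then $F^\theta$ preserves contractions, and we conclude by Proposition \ref{contraction}.
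\end{proof}

\begin{Prop}\label{isos}
For oriented morphisms $(F,\theta)$ and $(F',\theta')$, every natural isomorphism $\gamma\colon\Stab(F,\theta)\to\Stab(F',\theta')$ is induced by a unique isomorphism $\beta\colon(F,\theta)\to(F',\theta')$.
\end{Prop}

\begin{proof}
The images of $P\times\two$ and of $X\times\three$ under $F^\theta$ and $F'^{\theta'}$ are reduced. So the components of $\gamma$ at these objects are isomorphisms of preorders. By Lemma \ref{null}(2), they are natural as maps, and not only as classes, with respect to the monotone maps with discrete $\ZZ$-kernel between such objects. In particular the $\gamma_{X\times\two}$ induce a natural isomorphism $\beta_X\colon FX\to F'X$ between the bases. This is the only possible choice for $\beta$.

Let $d_1,d_2,d\colon X\times\two\to X\times\three$ be the inclusions used in Proposition \ref{matching}. In $F^\theta(X\times\two)$, the subobject $FX\times\{0\}$ is the equalizer of $Fd$ and $Fd_1$, and $FX\times\{1\}$ is the equalizer of $Fd$ and $Fd_2$. The same holds for $F'$. Therefore $\gamma_{X\times\two}=\beta_X\times\{0,1\}$. Since $\gamma_\two$ is monotone, $\beta_1$ respects the decompositions.

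Naturality with respect to $|P|\times\two\to P\times\two$ now shows that $\gamma_{P\times\two}$ is induced by $\beta$. So is $\gamma_P$, because $P$ is a retract of $P\times\two$.
\end{proof}

\begin{theorem}\label{main}
Let $\CC$ and $\DD$ be pretoposes. Every exact functor $\Stab(\CC)\to\Stab(\DD)$ is isomorphic to $\Stab(F,\theta)$ for an oriented $\tau$-morphism $(F,\theta)$. More precisely, $(F,\theta)\mapsto\Stab(F,\theta)$ is an equivalence between the groupoid of oriented $\tau$-morphisms from $\CC$ to $\DD$ and the groupoid of exact functors $\Stab(\CC)\to\Stab(\DD)$.
\end{theorem}

\begin{proof}
By Propositions \ref{induced} and \ref{isos}, only the first assertion remains to be proved. Let $G$ be exact, and let $F$, $H$ and $\theta$ be as in the previous section. Put $JP=(HP)^\theta$. The functor $J$ has all the properties listed in Lemma \ref{properties}, and $J(X\times\two)=FX\times\two$ by Lemma \ref{orientation}. We already know that $F$ preserves finite coproducts.

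\emph{$F$ preserves surjections.} Let $f\colon X'\to X$ be surjective. Then $(X',\kp(f))\times\two\to X\times\two$ is a contraction by Example \ref{ex}(3), and $J(X\times\two)$ is reduced. By Lemma \ref{properties}(4) the map $Ff+Ff$ is surjective, and hence so is $Ff$.

\emph{The order of $JP$.} Let $R$ be a relation on $A$ with projections $r_1,r_2$, and suppose that $R^*$ exists. Write $\overline{FR}$ for the image of $(Fr_1,Fr_2)\colon FR\to FA\times FA$. We claim that
\begin{equation}\label{generation}
{\le_{J(A,R^*)}}=(\overline{FR})^*.
\end{equation}
Applying $J$ to the monotone map $(r_1,r_2)\colon R\times\two\to(A,R^*)$ shows that the left-hand side contains $\overline{FR}$. Consider the contraction $q_R\colon B_R\to(A,R^*)$ of Example \ref{ex}(4). By Lemma \ref{properties}(4) it suffices to show that $Fq_R$ maps $\le_{JB_R}$ into $\Delta\cup\overline{FR}$.

The object $|B_R|$ is a sum of four parts, and $F$ preserves this sum. So any two points of $JB_R$ lie in $FS$, where $S$ is the sum of two of these parts. By Lemma \ref{properties}(3) it is enough to consider each $J(B_R|_S)$ separately. If $S$ consists of the points $e^0$ and $e^1$, then $B_R|_S=R\times\two$. In this case $J(B_R|_S)=FR\times\two$, whose order is mapped into $\Delta\cup\overline{FR}$. For the five other choices of $S$, the map $q_R$ is trivial on $B_R|_S$, so $Fq_R$ is trivial on $J(B_R|_S)$. This proves \eqref{generation}.

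For a relation $E\subseteq X\times X'$, let $[E]$ be the partial order $\Delta\cup E$ on $X+X'$. No two pairs in $E$, or in $\overline{FE}$, are composable. So \eqref{generation} gives
\begin{equation}\label{bipartite}
J[E]=[\overline{FE}].
\end{equation}

\emph{$F$ preserves equalizers weakly.} Let $E\to X$ be the equalizer of $f,g\colon X\to X'$, and let $h=(f,g)\colon X\times\two\to X'^\nabla$. Then $K(h)=[E]$, where $E$ is embedded diagonally in $X\times X$. If $x\in FX$ satisfies $Ff(x)=Fg(x)$, then $(x,0)\le(x,1)$ holds in $K(Jh)=J(K(h))$. By \eqref{bipartite}, $x$ is in the image of $FE$.

\emph{$F$ preserves pullbacks weakly.} Let $E$ be the pullback of $f\colon X\to Z$ and $g\colon X'\to Z$, with projections $p$ and $p'$. Let $P$ be the partial order on $X+Z+X'$ whose strict inequalities are
$$x<fx,\qquad gx'<x',\qquad x<x'\ \text{ whenever } fx=gx'.$$
The first two families define monotone maps $X\times\two\to P$ and $X'\times\two\to P$. So in $JP$ we have $x\le Ff(x)$ and $Fg(x')\le x'$, for all $x\in FX$ and $x'\in FX'$. If $Ff(x)=Fg(x')$, transitivity gives $x\le x'$. This inequality holds in $J(P|_{X+X'})=J[E]$, by Lemma \ref{properties}(3). By \eqref{bipartite}, the pair $(x,x')$ is in the image of $FE$. Thus the comparison map $FE\to FX\times_{FZ}FX'$ is surjective.

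\emph{$F$ preserves pullbacks.} We use a standard argument on left covering functors (compare \cite{CV}) to see that this comparison map is also injective. Let $u,v\in FE$ have the same images under $Fp$ and under $Fp'$, and let $a,b$ be the projections of the kernel pair of $p$. By the weak preservation of pullbacks there is a $w$ with $Fa(w)=u$ and $Fb(w)=v$. We have $F(p'a)(w)=F(p'b)(w)$, so $w$ comes from $FT$, where $T$ is the equalizer of $p'a$ and $p'b$. Since $a=b$ on $T$, we get $u=v$.

We have shown that $(F,\theta)$ is an oriented morphism. In particular $F$ sends preorders to preorders, and $\overline{FR}=FR$ for every relation $R$. Taking $R={\le_P}$ in \eqref{generation} gives $JP=FP$, that is, $H=F^\theta$. For a general $R$, the same formula then reads $F(R^*)=(FR)^*$. Finally, by (S4), the isomorphism $\varphi$ of Proposition \ref{lift} is a natural isomorphism $\Stab(F,\theta)\to G$.
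\end{proof}

Combining this with Proposition \ref{induced}, we obtain:

\begin{corollary}
Every exact functor $\Stab(\CC)\to\Stab(\DD)$ preserves torsion objects, torsion-free objects and the canonical short exact sequences. It is thus a torsion theory functor in the sense of \cite[Definition 2.1]{BCG2}. \qed
\end{corollary}

\begin{theorem}\label{rigidity}
Let $\CC$ and $\DD$ be pretoposes. The equivalences $\Stab(\CC)\to\Stab(\DD)$ are, up to isomorphism, exactly the functors $\Stab(F,\theta)$ where $F\colon\CC\to\DD$ is an equivalence and $\theta$ is a decomposition $1=Y^++Y^-$ in $\DD$. The functor $F$ is unique up to isomorphism, and $\theta$ is unique. In particular, $\Stab(\CC)\simeq\Stab(\DD)$ if and only if $\CC\simeq\DD$.
\end{theorem}

\begin{proof}
If $F$ is an equivalence, then $\Stab(F,\theta)$ is the composite of the equivalence induced by $F$ with an involution of $\Stab(\DD)$.

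Conversely, an equivalence $\Stab(\CC)\to\Stab(\DD)$ and its quasi-inverse are exact. By Theorem \ref{main} they have the forms $\Stab(F,\theta)$ and $\Stab(F',\theta')$. Their composite sends $X\times\two$ to a matching with base $F'FX$, naturally in $X$. By Lemma \ref{null}, the natural isomorphism between this matching and $X\times\two$ consists of isomorphisms of preorders, which are natural as maps. Passing to the bases gives $F'F\cong1$. Similarly $FF'\cong1$. So $F$ is an equivalence, and $F1=1$. The uniqueness follows from Proposition \ref{isos}.
\end{proof}

For example, the stable category of sheaves on a sober space determines the space, and the stable category of $\Gamma$-sets determines the group $\Gamma$. Two coherent theories are Morita equivalent if and only if their classifying pretoposes have equivalent stable categories. The only self-equivalences of the category $\Stab(\Set)$ of \cite{FF} are, up to isomorphism, the identity and $P\mapsto P^{op}$.

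\begin{remark}
Neither kernels nor short exact sequences can be omitted from the definition of exactness, even when $\CC=\DD=\Set$. The functor $P\mapsto(|P|,{\le}\cap{\ge})$ preserves finite coproducts and kernels. It sends $\two$ to zero without being zero, so it is not of the form $\Stab(F,\theta)$. The functor $P\mapsto(|P|,\approx^*)$ preserves finite coproducts and short exact sequences. It sends $\two$ to $(1+1)^\nabla$, so it is not of that form either.

The condition on closures is not automatic. A non-principal ultrapower over $\mathbb N$ is a morphism of pretoposes $\Set\to\Set$ that does not preserve the closure of the successor relation on $\mathbb N$.
\end{remark}

\section{The case of $\tau$-pretoposes}

In this section we turn to cokernels. We begin by showing that the hypothesis under which they are constructed in \cite{BCG1,BCG2} cannot be weakened.

\begin{Prop}\label{tau}
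The category $\Stab(\CC)$ has cokernels if and only if $\CC$ is a $\tau$-pretopos.
\end{Prop}

\begin{proof}
Sufficiency is known from \cite{BCG1}, but we need the construction. Let a morphism $P\to Q$ be given by a monotone map $f\colon U\to Q$ on a summand $U$ of $P$, and put $R=f(\le_U)$. Let $q$ be the quotient of $|Q|$ by the equivalence relation $(R\cup R^{op})^*$, and give its codomain the preorder $(q(\le_Q))^*$. Then $q$ is a contraction, and a map $g$ on $Q$ is trivial on $K(q)$ if and only if $gf$ is trivial. By Proposition \ref{contraction}, $q$ is the required cokernel. This argument works in any pretopos in which these two closures exist.

Conversely, suppose that $\Stab(\CC)$ has cokernels, and let $R$ be a relation on $A$. With the notation of Example \ref{ex}(4), consider
$$p=q_R\times\two\colon B_R\times\two\longrightarrow A^\nabla\times\two.$$
This map is surjective, we have $\kp(p)=(\approx_{K(p)})^*$, and $0$ is the only summand on which $p$ is trivial. Let $u\colon B_R\times\two\to Q_+$ be a cokernel of $K(p)\to B_R\times\two$. Then $p\sim hu$ for some $h$, and so $p=hu$ by Lemma \ref{null}(2). Hence $u$ takes its values in $Q$, and $\kp(u)\subseteq\kp(p)$. The reverse inclusion holds because $u$ is trivial on $K(p)$. In particular $K(u)=K(p)$.

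By Lemma \ref{coker}(2), the image of $u$ contains a conull summand of $Q$. The inverse image of its complement is a summand on which $u$, and hence $p$, is trivial, so it is $0$. We may therefore assume that $|Q|=A\times\{0,1\}$ and that $u=p$ on points. By the same lemma, $\le_Q$ is the least preorder containing the image of $\le_{B_R\times\two}$. Its restriction $\rho$ to $A\times\{0\}$ contains $R$. If $\sigma$ is any preorder containing $R$, then the order of $(A,\sigma)\times\two$ contains this image, so $\rho\subseteq\sigma$. Thus $\rho=R^*$.
\end{proof}

We can now identify the functors of \cite[Theorem 3.12]{BCG2} when their target is a stable category.

\begin{theorem}\label{tau-main}
Let $\CC$ be a $\tau$-pretopos and $\DD$ a pretopos. A functor $\Stab(\CC)\to\Stab(\DD)$ preserves finite coproducts, kernels and cokernels if and only if it is isomorphic to $\Stab(F,\theta)$ for an oriented $\tau$-morphism $(F,\theta)$.
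\end{theorem}

\begin{proof}
Such a functor is exact, so Theorem \ref{main} applies. Conversely, for an oriented $\tau$-morphism the functor $F^\theta$ preserves each step of the construction of cokernels in the proof of Proposition \ref{tau}.
\end{proof}

\begin{corollary}\label{toposes}
Let $\mathbb E$ and $\mathbb E'$ be Grothendieck toposes. Up to isomorphism, the functors $\Stab(\mathbb E)\to\Stab(\mathbb E')$ preserving small coproducts, kernels and cokernels correspond bijectively to the triples consisting of two objects $Y^+,Y^-$ of $\mathbb E'$ and a geometric morphism $\mathbb E'/(Y^++Y^-)\to\mathbb E$.
\end{corollary}

\begin{proof}
In a Grothendieck topos $R^*=\bigcup_nR^n$, so it is a $\tau$-pretopos, and inverse image functors preserve closures. Small coproducts are disjoint and universal, so the description of the morphisms of the stable category shows that $\Sigma$ preserves them. Hence $\Stab(F,\theta)$ preserves small coproducts if $F$ does. The converse follows by applying Lemma \ref{null}(3) to coproducts of objects $X_i\times\two$. Finally, a morphism of pretoposes between Grothendieck toposes is an inverse image functor exactly when it preserves small coproducts. Now apply Theorem \ref{tau-main} and Proposition \ref{isos}.
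\end{proof}

We conclude with abelian targets. Here it is too much to ask for the preservation of kernels as well as finite coproducts. Indeed the codiagonal $P+P\to P$ has zero kernel, so $GP\oplus GP\to GP$ would be a monomorphism, and $G$ would be zero. We therefore keep only the short exact sequences. By (S4) and \cite[Proposition 3.8]{BCG2}, the functors $G$ in the next theorem are the same as the functors on $\Stab(\CC)$ that preserve finite coproducts and short exact sequences. For a preorder $P$ in a $\tau$-pretopos, write $\pi_0P=|P|/(\approx_P)^*$.

\begin{theorem}\label{abelian}
Let $\CC$ be a $\tau$-pretopos and $\mathbb A$ an abelian category. The assignment $G\mapsto G(-\times\two)$ is an equivalence between the categories of
\begin{enumerate}
\item functors $G\colon\PreOrd(\CC)\to\mathbb A$ that preserve finite coproducts and send short $\ZZ$-exact sequences to short exact sequences;
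\item functors $M\colon\CC\to\mathbb A$ that preserve finite coproducts and send surjections to epimorphisms.
\end{enumerate}
Its quasi-inverse sends $M$ to $G_M(P)=\ker\bigl(M|P|\to M(\pi_0P)\bigr)$. In particular, the only functor as in (1) that is a torsion theory functor, for some torsion theory in $\mathbb A$, is the zero functor.
\end{theorem}

\begin{proof}
Let $G$ be as in (1) and put $M=G(-\times\two)$. Examples \ref{ex}(2) and (3) give short exact sequences
\begin{gather*}
0\longrightarrow M|P|\longrightarrow G(P\times\two)\longrightarrow GP\longrightarrow0,\\
0\longrightarrow GP\oplus GP\xrightarrow{(i_0,i_1)}G(P\times\two)\longrightarrow M(\pi_0P)\longrightarrow0.
\end{gather*}
The first one is split by $i_0$, so the cokernel of $i_0$ is $M|P|$. Dividing the first two terms of the second one by the first copy of $GP$, we obtain a short exact sequence
$$0\longrightarrow GP\longrightarrow M|P|\longrightarrow M(\pi_0P)\longrightarrow0,$$
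which is natural in $P$ and in $G$. Thus $G\cong G_M$. Taking $P=(X,\kp(f))$ for a surjection $f$ with domain $X$ shows that $Mf$ is an epimorphism.

Conversely, let $M$ be as in (2). The functor $G_M$ preserves finite coproducts, and $G_M(X\times\two)$ is the kernel of the codiagonal of $MX$, which is naturally isomorphic to $MX$. If $q\colon P\to Q$ is a contraction, then $\pi_0K(q)=|Q|$ and $\pi_0P\cong\pi_0Q$. The sequence $G_MK(q)\to G_MP\to G_MQ$ is therefore the sequence of kernels associated with the composable maps
$$M|P|\longrightarrow M|Q|\longrightarrow M(\pi_0Q).$$
It is short exact because the first of these maps is an epimorphism.

For the last assertion, note that $G_M$ inverts the map $X\times\two\to X\times(1+1)^\nabla$, which goes from a partial order to an equivalence relation. If $G_M$ is a torsion theory functor, then $MX$ is both torsion-free and torsion. Hence $M=0$ and $G_M=0$.
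\end{proof}

\end{document}
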